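# Sharp rearrangement bounds for Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Coulomb potential gives the lowest Dirac ground state energy among all potentials with the same weak $L^d$ norm, in every dimension $d\ge2$ and up to the critical charge. The Esteban–Lewin–Séré point-charge inequality is a special case. We obtain the same comparison for a class of non-Coulomb profiles. We also compute, for every $p>d$, the smallest $L^p$ norm of a potential that can pull an eigenvalue to the bottom of the gap.

## 1. Introduction

Let $d\ge2$ and $D=-i\alpha\cdot\nabla+\beta$ on $L^2(\mathbb R^d;\mathbb C^N)$, where $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian matrices with square $1$. Put $F_\pm=\{\psi\in C_c^\infty:\beta\psi=\pm\psi\}$. All potentials $V$ are nonnegative and locally integrable. The first min-max level of $D-V$ is

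$$\lambda_1(V)=\inf_{0\ne\varphi\in F_+}\ \sup_{\chi\in F_-}\frac{\langle\varphi+\chi,(D-V)(\varphi+\chi)\rangle}{\|\varphi+\chi\|^2}.$$

If $V\in L^2_{\rm loc}$ and $\lambda_1(V)>-1$, the theorem of Schimmer, Solovej and Tokus [SST] provides a distinguished self-adjoint extension of $D-V$ whose gap eigenvalues are the min-max levels. The problem is therefore to bound $\lambda_1$ from below: which potential of a given size binds most strongly? For Schrödinger operators, symmetric decreasing rearrangement answers this. That argument does not apply to $D-V$, which is an unbounded-below system with no maximum principle.

### Previous results

* For $d=3$ and $V\le\nu/|x|$ pointwise, with $\nu\le1$, one has $\lambda_1\ge\sqrt{1-\nu^2}$; see [DES, SST].
* Esteban, Lewin and Séré [ELS] conjectured the same bound for the potential of any charge distribution in $\mathbb R^3$ of total charge $\nu\le 1$. The two-centre case goes back to Klaus [K] and Briet–Hogreve [BH]. Ammari and Qiu [AQ] recently proved the conjecture, with its equality case. Their proof reduces it to a two-centre resolvent estimate in spheroidal coordinates, so it needs $V$ to be a superposition of Coulomb potentials.
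* Dolbeault, Gontier, Pizzichillo and Van Den Bosch [DGPV] studied the constraint $\|V\|_p=\text{const}$. They proved that optimizers exist, introduced the critical norm at which the eigenvalue reaches $-1$, and computed it for $d=1$. For $d\ge2$ they left open whether radial potentials are optimal. For the massless operator and $p=d$, the sharp constant is known from conformal geometry [H, FL].

### Results

For a set $A$ of finite measure, let $A^*$ be the centred ball of the same measure. For radial nonincreasing $U\ge0$ write

$$V\prec U\quad\Longleftrightarrow\quad\int_AV\le\int_{A^*}U\ \text{ for all such }A.$$

This is a convex condition on $V$, and it holds whenever the symmetric decreasing rearrangement satisfies $V^*\le U$. The least $\nu$ with $V\prec\nu/|x|$ is, up to normalization, the usual norm of weak $L^d$. Let $\nu_c=(d-1)/2$.

**Theorem A.** *If $V\prec\nu/|x|$ with $0<\nu\le\nu_c$, then*

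$$\lambda_1(V)\ge\sqrt{1-\nu^2/\nu_c^2}.$$

The right side is the ground state energy for $V=\nu/|x|$, so the bound is sharp. It has three immediate consequences.

1. Let $\omega\ge0$ be a measure of mass $\nu$. Then $\omega*|x|^{-1}\prec\nu/|x|$, because $\int_A|x-y|^{-1}dx\le\int_{A^*}|x|^{-1}dx$. This gives the inequality of [AQ] and its analogue in every dimension, including clusters of charged impurities in gapped graphene up to total charge $1/2$. Theorem A also covers arbitrary rearrangements of $\nu/|x|$, which need not lie below the potential of any finite charge.
2. Every $V\prec\nu_c/|x|$ in $L^2_{\rm loc}$ satisfies the hypotheses of [SST], wherever its singularities lie. Local square integrability is automatic for $d\ge3$.
3. Scaling the mass to zero in (1) below gives the sharp Hardy inequality $\int|\alpha\cdot\nabla\varphi|^2/V\ge\int V|\varphi|^2$ for all $0<V\prec\nu_c/|x|$.

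**Theorem B.** *Let $U(r)>0$ be nonincreasing with $U(r)\to0$ at infinity. Assume that $rU(r)$ is nondecreasing, that $1/U$ is a concave function of $r^2$, and that $\lambda_1(U)\ge0$. Then*

$$V\prec U\quad\Longrightarrow\quad\lambda_1(V)\ge\lambda_1(U).$$

Examples are the softened nuclei $\nu/\sqrt{r^2+a^2}$ and $\nu/(r+a)$, and the powers $\nu r^{-d/p}$ with $p\ge d$. The powers give the sharp bound in weak $L^p$ in the upper half of the gap.

**Theorem C.** *Let $p>d\ge2$ and*

$$\mathcal N_p^{\,p}=p^p\Big(\frac2{p-d}\Big)^{p-d}\pi^{d/2}\,\frac{\Gamma(p-d/2)}{\Gamma(p)}.$$

*Then $\mathcal N_p$ is the critical norm of [DGPV]. If $\|V\|_p<\mathcal N_p$, then $\lambda_1(V)>-1$. This conclusion fails for*

$$V_\star(x)=\frac{p\mu}{\mu^2+|x|^2},\qquad\mu=\frac{p-d}2,$$

*which has $\|V_\star\|_p=\mathcal N_p$.*

The potential $V_\star$ comes from the radial analysis in [DGPV]. What is new is its optimality among all potentials.

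We do not prove $\lambda_1(V)\ge\lambda_1(V^*)$ for every profile $V^*$, and we do not classify the cases of equality. Radial symmetry of the $L^p$ optimizers at energies inside the gap remains open.

### Method

We combine the refined Kato inequality for spinors [H, CGH] with the level-set method of Talenti and Chiti [T, C]. The resulting estimates are exact for one explicit family of potentials, which we call caps, but not for the Coulomb potential.

We therefore replace the comparison profile by a cap on a ball of radius $s$, and maximize the Birman–Schwinger eigenvalue over all potentials majorized by the new profile. The estimates show that a maximum exceeding $1$ cannot decrease as $s$ grows. When the cap has become flat, the maximum is at most $1$ for a trivial reason.

## 2. Preliminaries

Maximizing over $\chi$ shows, as in [DES, SST], that for $E>-1$

$$\lambda_1(V)\ge E\iff q_{E,V}(\varphi):=\int\frac{|\alpha\cdot\nabla\varphi|^2}{1+E+V}+(1-E-V)|\varphi|^2\ge0\quad\text{for all }\varphi\in F_+.\tag{1}$$

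Fix $E\in(-1,1)$ and let $R=(D-E)^{-1}$. This operator maps $H^{-1/2}$ to $H^{1/2}$, and $L^q$ to $W^{1,q}$ for $1<q<\infty$. By bootstrapping, an $L^2$ solution of $D\psi=W\psi$ with bounded $W$ lies in $W^{1,q}$ for all $2\le q<\infty$. The bounds depend only on $q$, $\|W\|_\infty$ and $\|\psi\|_2$.

Let $\mathcal V$ be the set of bounded $V\ge0$ with $|\{V>t\}|<\infty$ for all $t>0$. For $V\in\mathcal V$ the operator $\sqrt VR\sqrt V$ is compact. Let $\Lambda(V)=\Lambda_E(V)$ be the top of its spectrum. If $\Lambda(V)>0$, there is $0\neq\psi\in H^1$ with $(D-E)\psi=V\psi/\Lambda(V)$.

**Lemma 1.** *If $V\in\mathcal V$ and $\Lambda(V)\le1$, then $\lambda_1(V)\ge E$.*

*Proof.* For $0\le\tau\le1$, the form $q_{E,\tau V}$ is closed on the upper spinors in $H^1$, and its essential spectrum lies in $[1-E,\infty)$. The bottom of its spectrum is continuous in $\tau$ and positive at $\tau=0$.

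If (1) fails, the form therefore has a zero eigenvector $\varphi$ for some $\tau\in(0,1)$. Then $\psi=\varphi-i(1+E+\tau V)^{-1}\alpha\cdot\nabla\varphi$ solves $(D-E)\psi=\tau V\psi$. Hence $\Lambda(V)\ge1/\tau>1$. ∎

**Lemma 2.** *Let $0\le U_j\uparrow U\in L^1_{\rm loc}$ be radial and nonincreasing. If $\lambda_1(V)\ge E$ whenever $V\prec U_j$ for some $j$, then the same holds whenever $V\prec U$.*

*Proof.* By (1) and dominated convergence, it suffices to treat $\tau V$, where $0<\tau<1$ and $0\ne V\prec U$ is bounded with compact support. Since $\|V\|_\infty\le U(0+)$, there is $r_0>0$ with $U_j(r_0)\ge\tau\|V\|_\infty$ for large $j$. This gives $\int_A\tau V\le\int_{A^*}U_j$ when $|A|\le|B_{r_0}|$. For $|B_{r_0}|\le|A|\le|\operatorname{supp}V|$, the same inequality holds for large $j$ because $U_j\to U$ in $L^1_{\rm loc}$. So $\tau V\prec U_j$. ∎

For a spinor $\psi$ define, using the inner product of $\mathbb C^N$,

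$$\rho=|\psi|^2,\qquad\sigma=\langle\psi,\beta\psi\rangle,\qquad K_j=\langle\psi,i\alpha_j\beta\psi\rangle,\qquad Z=-\tfrac12\nabla\rho-\tfrac1dK.$$

Put $\delta=(d-1)/d$. Quotients by $\rho$ are understood to be zero where $\rho=0$.

**Lemma 3.** *Let $\psi\in H^1$ solve $D\psi=W\psi$, with $W$ real and bounded. Then $K$, $Z$ and their divergences are integrable, and*

$$\sigma^2+|K|^2\le\rho^2,\qquad\operatorname{div}K=2(W\sigma-\rho),\qquad\operatorname{div}Z\le\delta(W^2-1)\rho-\frac{|Z|^2}{\delta\rho}.\tag{2}$$

*Proof.* The Hermitian matrices $\beta$ and $i\alpha_j\beta$ anticommute and have square $1$. This gives the first inequality. The equation reads $\alpha\cdot\nabla\psi=i(W-\beta)\psi$. It gives the formula for $\operatorname{div}K$, and also

$$|\alpha\cdot\nabla\psi|^2=(W^2-1)\rho-\operatorname{div}K.\tag{3}$$

Let $T_j=\partial_j\psi-\frac1d\alpha_j\,\alpha\cdot\nabla\psi$. Then

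$$\sum_j\alpha_jT_j=0,\qquad|\nabla\psi|^2=|T|^2+\tfrac1d|\alpha\cdot\nabla\psi|^2,\qquad\operatorname{Re}\langle\psi,T_j\rangle=-Z_j.$$

In any orthonormal frame, the first relation gives $|T_1|^2\le(d-1)\sum_{j>1}|T_j|^2$, that is, $|T_1|^2\le\delta|T|^2$. Taking the first axis along $Z$ yields $|Z|^2\le\delta\rho|T|^2$.

For smooth $\psi$, and hence in distributions for $\psi\in H^1$,

$$\sum_j\partial_j\operatorname{Re}\langle\psi,\partial_j\psi-\alpha_j\,\alpha\cdot\nabla\psi\rangle=|\nabla\psi|^2-|\alpha\cdot\nabla\psi|^2.$$

By the equation, the vector field on the left is $\frac12\nabla\rho+K$. With (3) we obtain $\operatorname{div}Z=\delta(W^2-1)\rho-|T|^2$. ∎

## 3. Level sets of the density

Let $\psi\ne0$ be as in Lemma 3. Then $\rho$ is continuous, tends to zero at infinity, and lies in $W^{1,q}$ for all $1\le q<\infty$. By the Pólya–Szegő inequality the same is true of $\rho^*$. In particular, $\rho^*(r)$ is absolutely continuous on bounded intervals of $[0,\infty)$.

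For $t>0$, let $r(t)$ be the radius of $\{\rho^*>t\}$. Call $t$ a *flat level* if $|\{\rho=t\}|>0$. There are at most countably many flat levels.

A *transfer operator* $\mathcal P$ sends a bounded radial function $g$ to a function on $\mathbb R^d$ as follows.

* Where $\rho(x)>0$ is not a flat level, $\mathcal Pg(x)=g(r(\rho(x)))$.
* For each flat level $t$, $\mathcal P$ acts as a doubly stochastic operator from functions on $\{\rho^*=t\}$ to functions on $\{\rho=t\}$. That is, it is linear and positive and preserves constants and integrals. Taking the mean is an example.
* Where $\rho=0$, $\mathcal Pg=0$.

Such an operator is a contraction in both $L^1$ and $L^\infty$. Consequently $\mathcal Pu\prec u$ for nonincreasing $u\ge0$. Moreover,

$$\int\rho\,\mathcal Pg=\int\rho^*g.\tag{4}$$

**Lemma 4.** *Let $u\ge0$ be bounded, radial, nonincreasing and left-continuous. Suppose that $V\prec u$ vanishes on $\{\rho=0\}$ and that $\int V\rho\ge\int u\rho^*$. Then $V=\mathcal Pu$ for some transfer operator $\mathcal P$.*

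*Proof.* The layer-cake formula forces $\int_{\{\rho>t\}}V=\int_{\{\rho^*>t\}}u$ for almost every $t$. By monotone limits this holds for all $t>0$, and also with $\ge$ in place of $>$.

Apply $V\prec u$ to $A\cup\{\rho>t\}$, where $A\subset\{\rho\le t\}$. We find that $\int_AV$ is at most the integral of $u$ over the annulus of inner radius $r(t)$ and volume $|A|$. In particular, $V\le u(r(t))$ a.e. on $\{\rho\le t\}$. Letting rational $t$ decrease to $\rho(x)$ gives $V\le u(r(\rho))$ a.e. on $\{\rho>0\}$. Off the flat levels this is an equality, because the integrals agree.

On a flat level, the same facts say that $V|_{\{\rho=t\}}$ is majorized by $u|_{\{\rho^*=t\}}$ in the sense of Hardy, Littlewood and Pólya, with equal integrals. By the theorem of Ryff and Day [R, D], the first function is then the image of the second under a doubly stochastic operator. ∎

**Lemma 5.** *Let $W_0\ge0$ be bounded, radial and nonincreasing. Suppose that $0\le W\le\mathcal PW_0$ on $\{\rho>0\}$ for some transfer operator $\mathcal P$. Then there are radial functions $z\ge0$ and $0\le k\le\rho^*$ such that, for a.e. $r$,*

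$$-\tfrac12(\rho^*)'\le z+\tfrac1dk,\tag{5}$$

$$r^{d-1}z(r)\le\int_0^r\Big[\delta(W_0^2-1)\rho^*-\frac{z^2}{\delta\rho^*}\Big]\xi^{d-1}d\xi,\tag{6}$$

$$r^{d-1}k(r)\le2\int_0^r\Big[W_0\sqrt{(\rho^*)^2-k^2}-\rho^*\Big]\xi^{d-1}d\xi.\tag{7}$$

*Proof.* **Step 1: definition of $z$ and $k$.** For $g\in L^1$, let $\mathsf Mg$ be its conditional mean given $\rho$, transferred to the radial side. That is, $\mathsf Mg$ is the function of $\rho^*$ with

$$\int_{\{\rho^*\in I\}}\mathsf Mg=\int_{\{\rho\in I\}}g\qquad\text{for all Borel sets }I\subset(0,\infty).$$

The Pólya–Szegő inequality, applied to the truncations of $\rho$ between any two levels, gives $|\nabla\rho^*|^2\le\mathsf M(|\nabla\rho|^2)$ a.e.

For $X=Z$ or $X=K$ define

$$X^\#=|\nabla\rho^*|\,\frac{[\mathsf M(-X\cdot\nabla\rho)]_+}{\mathsf M(|\nabla\rho|^2)},$$

with $X^\#=0$ where $\nabla\rho^*=0$. Set $z=Z^\#$ and $k=K^\#$. Then (5) follows from $Z+K/d=-\frac12\nabla\rho$. The Cauchy–Schwarz inequality gives

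$$(X^\#)^2\le\mathsf M(|X|^2),\tag{8}$$

and in particular $k\le\rho^*$.

**Step 2: fluxes.** Let $\Phi(t)=\int_{\{\rho>t\}}\operatorname{div}X$. For $\phi\in C_c(0,\infty)$, integration by parts gives

$$\int\phi(t)\Phi(t)\,dt=-\int\phi(\rho)\,X\cdot\nabla\rho\,dx.$$

Substituting $t=\rho^*(r)$, we get $\Phi(\rho^*)\,|\nabla\rho^*|=|\partial B_r|\,\mathsf M(-X\cdot\nabla\rho)$ a.e. Therefore

$$|\partial B_r|\,X^\#(r)\le\Phi(\rho^*(r))_+.\tag{9}$$

**Step 3: sources.** By (2), $\operatorname{div}X\le\mathcal G(\mathcal PW_0,\rho,|X|^2)$, where for $Z$ and $K$ respectively

$$\mathcal G(w,\rho,y)=\delta(w^2-1)\rho-\frac y{\delta\rho},\qquad\mathcal G(w,\rho,y)=2\big(w\sqrt{\rho^2-y}-\rho\big).$$

For $w\ge0$, both functions are convex in $w$, and concave and nonincreasing in $y$. Also, $\mathcal G(w,\rho,0)$ has the sign of $w-1$. Put

$$\mathcal H(r)=\int_{B_r}\mathcal G\big(W_0,\rho^*,(X^\#)^2\big)\,dx.$$

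Off the flat levels, $\mathcal PW_0$ is a function of $\rho$, and we use (8) and Jensen's inequality in $y$. On a flat level $X^\#=0$, and we replace $y$ by $0$ and use Jensen's inequality in $w$ for $\mathcal P$. Together these give

$$\int_\Omega\operatorname{div}X\le\mathcal H(r)\quad\text{if }\Omega=\{\rho>t\}\text{ or }\{\rho\ge t\},\text{ and }\Omega^*=B_r.\tag{10}$$

By (9), $|\partial B_r|X^\#\le\mathcal H_+$ a.e. It remains to show that $\mathcal H\ge0$.

**Step 4: positivity.** On the initial interval where $W_0>1$, we have $X^\#=0$, and hence $\mathcal H'\ge0$, a.e. on $\{\mathcal H<0\}$. Since $\mathcal H(0)=0$, it follows that $\mathcal H\ge0$ on this interval.

Now let $W_0(r)\le1$ and $t=\rho^*(r)>0$. Put $\Omega=\{\rho\ge t\}$, so that $\Omega^*=B_{r'}$ with $r'\ge r$. Outside $\Omega$ we have $\operatorname{div}X\le0$, while $\int_{\mathbb R^d}\operatorname{div}X=0$. Hence

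$$0\le\int_\Omega\operatorname{div}X\le\mathcal H(r')\le\mathcal H(r).$$

Finally, $\mathcal H$ is continuous, and it is constant where $\rho^*=0$. ∎

## 4. Caps

For radial $W$, the lowest angular channel of $D\psi=W\psi$ is

$$f'=-(W+1)g,\qquad(r^{d-1}g)'=r^{d-1}(W-1)f.\tag{11}$$

The angle $\theta=\arg(f+ig)$ satisfies

$$W=\theta'+\cos2\theta+\frac{d-1}{2r}\sin2\theta.\tag{12}$$

For $\mu>0$, the *cap* $W_\mu$ is the potential that (12) assigns to $\theta_\mu=\arctan(r/\mu)$. With

$$n=d+2\mu,\qquad S=\sin2\theta_\mu=\frac{2\mu r}{\mu^2+r^2},\qquad C=\cos2\theta_\mu=\frac{\mu^2-r^2}{\mu^2+r^2},$$

it is

$$W_\mu=\frac{n\mu}{\mu^2+r^2}-1=\frac{nC+d}{2\mu}.$$

The corresponding solution of (11) is $f=(1+r^2/\mu^2)^{-n/2}$, $g=rf/\mu$. Put

$$\rho_0=(1+r^2/\mu^2)^{1-n},\qquad z_0=\frac{\delta nS}{2\mu}\rho_0,\qquad k_0=S\rho_0.$$

Direct computation gives

$$\frac{(r^{d-1}\rho_0S)'}{2\mu\,r^{d-1}\rho_0}=\frac{d\mu^2-(d+4\mu)r^2}{(\mu^2+r^2)^2}=\frac{W_\mu C-1}\mu=\frac{W_\mu^2-1}n-\frac{nS^2}{4\mu^2}=-\partial_\mu W_\mu.\tag{13}$$

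Also $\delta n+2\mu/d=n-1$. Hence $(\rho_0,z_0,k_0)$ satisfies (5)–(7) with equality for $r\le\mu$ when $W_0=W_\mu$.

The next lemma says that, on average, no density decays faster under a cap than $\rho_0$ does.

**Lemma 6.** *In Lemma 5, suppose that $W_0=W_\mu$ on $(0,s)$, where $s\le\mu$. Then*

$$\int_0^sr^{d-1}\rho_0\,S\,\Big(\frac{\rho^*}{\rho_0}\Big)'dr\ge0.$$

*Proof.* By continuity in $s$ we may assume $s<\mu$, so that $C>0$ on $[0,s]$. Put

$$\gamma_1=\frac{nS}\mu,\qquad\gamma_2=\frac{2W_\mu S}C=\frac S\mu\Big(n+\frac dC\Big).$$

Insert into (6) and (7) the tangent bounds

$$-\frac{z^2}{\delta\rho^*}\le-\gamma_1z+\frac{\delta\gamma_1^2}4\rho^*,\qquad\sqrt{(\rho^*)^2-k^2}\le\frac{\rho^*-Sk}C.$$

With $A_1=\delta(W_\mu^2-1+\gamma_1^2/4)$ and $A_2=2(W_\mu/C-1)$, this gives

$$r^{d-1}z\le\int_0^r(A_1\rho^*-\gamma_1z)\xi^{d-1}d\xi,\qquad r^{d-1}k\le\int_0^r(A_2\rho^*-\gamma_2k)\xi^{d-1}d\xi.\tag{14}$$

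Both are still equalities for $(\rho_0,z_0,k_0)$.

Define weights $w=(w_1,w_2)$ on $[0,s]$ by $w(s)=0$ and the linear system

$$-w_1'+\gamma_1w_1=\frac{Sh}\mu,\qquad-w_2'+\gamma_2w_2=\frac{Sh}{d\mu},\qquad h:=1+\delta nw_1+2\mu w_2.\tag{15}$$

Equivalently, $-w'=\frac S\mu v$, where

$$v=\binom1{1/d}+\mathsf Bw,\qquad\mathsf B=\begin{pmatrix}-n/d&2\mu\\ \delta n/d&\ 2\mu/d-n-d/C\end{pmatrix}.$$

The off-diagonal entries of $\mathsf B$ are positive, so solving backwards from $s$ preserves componentwise nonnegativity. Thus $w\ge0$. Moreover,

$$-v'=\frac S\mu\mathsf Bv+\binom0{d\,(1/C)'\,w_2},\qquad(1/C)'\ge0,\qquad v(s)>0.$$

The same argument gives $v\ge0$, so $-w_1',-w_2'\ge0$.

Multiply the inequalities (14) by $-w_1'$ and $-w_2'$ respectively, integrate over $(0,s)$, and add. By Fubini's theorem, (15) and (5),

$$0\le\int_0^s\Big[(w_1A_1+w_2A_2)\rho^*+\frac{Sh}{2\mu}(\rho^*)'\Big]r^{d-1}dr.\tag{16}$$

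The function

$$\Xi=r^{d-1}(w_1z_0+w_2k_0)=r^{d-1}\rho_0\frac S{2\mu}(h-1)$$

vanishes at $0$ and at $s$. Because $(\rho_0,z_0,k_0)$ gives equality in (5) and (14),

$$\Xi'=\Big[(w_1A_1+w_2A_2)\rho_0+\frac{Sh}{2\mu}\rho_0'\Big]r^{d-1}.$$

Write $\rho^*=y\rho_0$. After an integration by parts, (16) becomes

$$0\le\int_0^s\Big(\Xi'y+r^{d-1}\rho_0\frac{Sh}{2\mu}y'\Big)dr=\frac1{2\mu}\int_0^sr^{d-1}\rho_0S\,y'\,dr.\qquad∎$$

## 5. The deformation

**Proposition 7.** *Let $0\le E<1$. Let $U\in L^1_{\rm loc}(\mathbb R^d)$ be radial, positive, nonincreasing and continuous for $r>0$, with $U\to0$ at infinity. Suppose that (12), with $W=E+U$, has a $C^1$ solution $\theta$ on an interval $(0,s_*)$, $s_*\le\infty$, such that*

* *$0<\theta\le\pi/4$;*
* *$\mu(r):=r\cot\theta(r)$ is nondecreasing and tends to $\infty$ as $r\to s_*$.*

*Then $\lambda_1(V)\ge E$ for every $V\prec U$.*

*Proof.* **Step 1: the profiles.** For $0<s<s_*$ set

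$$U_s(r)=\begin{cases}W_{\mu(s)}(r)-E,&r\le s,\\U(r),&r>s.\end{cases}$$

Below, $S$ and $\rho_0$ refer to the cap with $\mu=\mu(s)$. Note that $s\le\mu(s)$. Differentiating the identity $\theta(s)=\theta_{\mu(s)}(s)$ and using (12) gives

$$U_s(s)-U(s)=\frac{\mu'(s)}{2\mu(s)}S(s)\ge0.\tag{17}$$

So $U_s$ is positive, nonincreasing and left-continuous, and

$$\min\{U,U(s)\}\le U_s\le U_s(0)=1-E+\frac d{\mu(s)}.\tag{18}$$

As $\tau\to0$, the difference $U_{s+\tau}-U_s$ is bounded in $L^\infty$ and is $O(|\tau|)$ in $L^1$. For a radial function $g$ that is locally absolutely continuous on $[0,\infty)$, formulas (13) and (17) and an integration by parts give

$$\lim_{\tau\downarrow0}\frac1\tau\int_0^\infty(U_{s+\tau}-U_s)\,g\,r^{d-1}dr=\frac{\mu'(s)}{2\mu(s)}\int_0^sr^{d-1}\rho_0S\Big(\frac g{\rho_0}\Big)'dr.\tag{19}$$

The boundary term at $r=s$ cancels the contribution of the moving jump.

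Every $V\prec U_s$ lies in $\mathcal V$, because the means of $U_s$ over large balls tend to zero. By (18) and Lemmas 1 and 2, it suffices to prove

$$\Lambda(V)\le1\qquad\text{whenever }0<s<s_*\text{ and }V\prec U_s.$$

**Step 2: an extremal counterexample.** Suppose this fails at $s_0$. For small $\varepsilon>0$,

$$M:=\sup\{\Lambda(V)-\varepsilon/s:\ s_0\le s<s_*,\ V\prec U_s\}>1.$$

Since $\|R\|=1/(1-E)$, (18) gives $\Lambda(V)\le1+d/((1-E)\mu(s))$. So $M$ is finite, and there is a maximizing sequence $(s_j,V_j)$ with $s_j\to s<s_*$ and $\Lambda(V_j)>1$.

Let $\psi_j$ be corresponding eigenfunctions, normalized in $L^2$. They are bounded in every $W^{1,q}$ with $2\le q<\infty$. For each $t>0$, the measures $|\{V_j>t\}|$ are bounded uniformly in $j$. Therefore

$$1-E\le\|V_j\psi_j\|_2\le t+c_t\|\psi_j\|_\infty.$$

Choose $t<1-E$. After translations we then have $|\psi_j(0)|\ge c>0$.

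Along a subsequence, $V_j\to V$ weak-$*$ in $L^\infty$, and $\psi_j\to\psi\neq0$ locally uniformly and weakly in $H^1$. In the limit, $V\prec U_s$ and

$$(D-E)\psi=V\psi/\Lambda,\qquad\Lambda:=M+\varepsilon/s>1.$$

We may set $V=0$ on $\{\psi=0\}$ without affecting these properties. By the definition of $M$, we have $\Lambda(V)=\Lambda$, so $(s,V)$ is a maximizer.

**Step 3: varying $V$.** Let $V'\in\mathcal V$ and $Y=V'-V$. Test $\sqrt{V'}R\sqrt{V'}$ on $\sqrt{V'}\psi$ and use $RV\psi=\Lambda\psi$. This gives

$$\big(\Lambda(V')-\Lambda\big)\int V'\rho\ \ge\ \Lambda\int Y\rho+\langle Y\psi,RY\psi\rangle.\tag{20}$$

Take $V'=V+\tau(\widetilde V-V)$ with $\widetilde V\prec U_s$, and let $\tau\downarrow0$. Since $\Lambda(V')\le\Lambda$, we get $\int\widetilde V\rho\le\int V\rho$. Choosing for $\widetilde V$ the image of $U_s$ under any transfer operator, (4) gives $\int V\rho\ge\int U_s\rho^*$.

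By Lemma 4, $V=\mathcal PU_s$ for some transfer operator $\mathcal P$. Since $E\ge0$ and $\Lambda>1$, the function $W=E+V/\Lambda$ satisfies $0\le W\le\mathcal P(E+U_s)$ on $\{\rho>0\}$. Lemma 6 therefore applies with $W_0=E+U_s$. Together with (19), it yields

$$\int(U_{s+\tau}-U_s)\rho^*\ge-o(\tau)\qquad(\tau\downarrow0).\tag{21}$$

**Step 4: varying $s$.** Now take $V'=\mathcal PU_{s+\tau}\prec U_{s+\tau}$. Then $\|Y\|_\infty=O(1)$ and $\|Y\|_1=O(\tau)$. By the Sobolev inequality for $H^{1/2}$,

$$|\langle Y\psi,RY\psi\rangle|\le c\,\|Y\psi\|_{2d/(d+1)}^2=O(\tau^{1+1/d}).$$

By (4) and (21), $\int Y\rho\ge-o(\tau)$. Also $\int V'\rho\to\int V\rho>0$. So (20) gives $\Lambda(V')\ge\Lambda-o(\tau)$, and

$$\Lambda(V')-\frac\varepsilon{s+\tau}\ge M+\frac{\varepsilon\tau}{s^2}-o(\tau)>M$$

for small $\tau$. This contradicts the definition of $M$. ∎

**Proof of Theorem A.** Choose the constant $\theta\in(0,\pi/4]$ with $\sin2\theta=\nu/\nu_c$, and put $E=\cos2\theta$. Then (12) holds with $W=E+\nu/r$, and $\mu(r)=r\cot\theta$ increases to infinity. Proposition 7 applies. ∎

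## 6. Proof of Theorem B

Fix $E\in[0,1)$ with $E\le\lambda_1(U)$. Since $\lambda_1(U)\le1$, it suffices to prove $\lambda_1(V)\ge E$.

The functions $U(\sqrt{r^2+\varepsilon^2})$ increase to $U$ as $\varepsilon\downarrow0$. They satisfy the same hypotheses and have $\lambda_1\ge E$. By Lemma 2 we may therefore assume that $U$ is continuous on $[0,\infty)$. If $U(0)\le1-E$, then $V\le1-E$ and (1) is obvious. So assume $U(0)>1-E$.

Let $(f,g)$ solve (11) with $W=E+U$, $f(0)=1$ and $g(0)=0$. Its angle $\theta$ starts at $0$ and is positive on a maximal interval $(0,s_*)$. We check the hypotheses of Proposition 7 by Sturm comparison.

If $\tilde\theta$ solves (12) with potential $\widetilde W$, then

$$(\theta-\tilde\theta)'+Q(\theta-\tilde\theta)=W-\widetilde W$$

for some $Q$ continuous on $(0,\infty)$. Thus the derivative of $e^{\int_1^rQ}(\theta-\tilde\theta)$ has the sign of $W-\widetilde W$. If $\tilde\theta(0)=0$, then $Q>0$ near $0$, so this product tends to $0$ at the origin.

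**The bound on $\theta$.** The constant $\theta_E=\frac12\arccos E\le\pi/4$ solves (12) with $\widetilde W=E+\tilde\nu/r$, where $\tilde\nu=\nu_c\sqrt{1-E^2}$. Suppose that $\theta_E<\theta(r_1)<\pi/2$ for some $r_1$. Since $\theta<\theta_E$ near $0$, we have $rU>\tilde\nu$ somewhere in $(0,r_1)$. By monotonicity of $rU$, this holds on all of $[r_1,\infty)$.

Keep $f$ on $[0,r_1]$ and continue it by the exponentially decaying solution of $f'=-(1+\widetilde W)f\tan\theta_E$. Let $e$ be a unit vector with $\beta e=e$. Solutions of (11) satisfy

$$(r^{d-1}fg)'=-r^{d-1}\Big[\frac{f'^2}{1+W}+(1-W)f^2\Big].$$

Use this on both sides of $r_1$, together with $W\ge\widetilde W$ outside. We obtain

$$q_{E,U}(fe)\le|\partial B_{r_1}|\,f(r_1)^2\big(\tan\theta_E-\tan\theta(r_1)\big)<0.$$

Since $fe\in H^1$ and $U$ is bounded, this contradicts (1). Hence $\theta\le\theta_E\le\pi/4$. It follows that $\mu(r)=r\cot\theta(r)\to\infty$ as $r\to s_*$, whether or not $s_*$ is finite.

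**Monotonicity of $\mu$.** If $\mu(r)$ is not nondecreasing, there is a constant $m>0$ such that $\theta-\theta_m$ takes the signs $-,+,-$ at three increasing radii. By the comparison above, $W-W_m$ also takes the signs $-,+,-$ at three increasing radii. Then

$$\frac1{1+W}-\frac1{1+W_m}$$

takes the signs $+,-,+$. But this function is concave in $r^2$: the first term is a concave increasing function of $1/U$, and the second is affine in $r^2$. This is a contradiction, so Proposition 7 applies. ∎

## 7. Proof of Theorem C

For $-1<E<1$, let $\mathcal N(E)=\inf\{\|V\|_p:\Lambda_E(V)=1\}$. We use the following facts from [DGPV, Theorem 1.1 and §2], valid for $p>d\ge2$.

* The Birman–Schwinger operator is compact for $V\in L^p$.
* The function $\mathcal N$ is positive and decreasing, and the critical norm is $\mathcal N(-1+)$.
* For each $E$ there is $\psi\in H^1$ with

$$(D-E)\psi=V\psi,\qquad V=|\psi|^{2/(p-1)},\qquad\|V\|_p=\mathcal N(E).\tag{22}$$

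Since $p>d$, bootstrapping shows that $\psi$ and $V$ are bounded. By homogeneity, $\Lambda_E(V')\le\|V'\|_p/\mathcal N(E)$ for every potential $V'\in L^p$.

**Step 1: upper bound.** For $\mu=(p-d)/2$ we have $n=p$ and $V_\star=1+W_\mu$. The cap solution gives $q_{-1,V_\star}(fe)=0$, so $q_{E,V_\star}(fe)<0$ for every $E>-1$. Thus $\lambda_1(V_\star)\le-1$, and $\Lambda_E(V_\star)>1$ by Lemma 1. Hence $\mathcal N(-1+)\le\|V_\star\|_p=\mathcal N_p$.

**Step 2: choice of energies.** Let $\psi$ and $V$ be as in (22). For every $E'\in(-1,1)$,

$$\frac{\langle V\psi,(D-E')^{-1}V\psi\rangle}{\int V\rho}\le\frac{\mathcal N(E)}{\mathcal N(E')},$$

with equality at $E'=E$. Wherever $\mathcal N$ is differentiable, it follows that $-\mathcal N'/\mathcal N=\int\rho\big/\int V\rho$. By Step 1, the left side is integrable near $-1$. So there is a sequence $E\downarrow-1$ along which

$$(1-E^2)\,\frac{\int\rho}{\int V\rho}\to0.\tag{23}$$

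**Step 3: a scalar inequality.** Put

$$W=E+V,\qquad\eta=1-\frac dp,\qquad\mathcal T=\int(W^2-1)\rho,\qquad\ell=E+\eta V=\eta W+(1-\eta)E.$$

Integrating (2) gives

$$\int W\sigma=\int\rho,\qquad\int\frac{|Z|^2}{\delta\rho}\le\delta\mathcal T.$$

The Pohozaev identity for (22) is $\langle\psi,-i\alpha\cdot\nabla\psi\rangle=\frac dp\int V\rho$. It follows as usual by testing the equation with $\psi$ and with a cutoff of $x\cdot\nabla\psi$, which is allowed since $\psi\in H^1\cap L^\infty$. Equivalently, $\int\sigma=\int\ell\rho$. Hence

$$\int\ell\sigma=\eta\int\rho+(1-\eta)E\int\ell\rho.$$

Since $|K|^2/\rho\le\rho-\sigma^2/\rho\le\rho-2\ell\sigma+\ell^2\rho$, we obtain

$$\int\frac{|K|^2}\rho\le\eta^2\mathcal T+(1-\eta)^2(1-E^2)\int\rho.$$

Now $-\frac12\nabla\rho=Z+K/d$ and $\delta+\eta/d=(p-1)/p$. The Cauchy–Schwarz inequality gives

$$\frac p{p-1}\big|\nabla|\psi|\big|^2\le\frac{|Z|^2}{\delta\rho}+\frac{|K|^2}{d\eta\rho}.$$

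Define

$$I=\int V^p,\qquad J=\int V^{p+1},\qquad G=\Big(\frac p{p-1}\Big)^2\int\big|\nabla V^{(p-1)/2}\big|^2.$$

Since $\rho=V^{p-1}$, we have $\mathcal T\le J+2EI$. The preceding estimates therefore imply

$$G\le J+2EI+c_{p,d}\,(1-E^2)\int\rho.\tag{24}$$

**Step 4: the sharp Gagliardo–Nirenberg inequality.** Let $a>1$, with $a\le d/(d-2)$ if $d\ge3$. Del Pino and Dolbeault [DD] proved that the best constant in the scale-invariant inequality

$$\|w\|_{2a}\le c\,\|\nabla w\|_2^\vartheta\,\|w\|_{a+1}^{1-\vartheta}$$

is attained at $w=(1+|x|^2)^{-1/(a-1)}$. We apply this with $a=(p+1)/(p-1)$ and $w=V^{(p-1)/2}$.

For the optimal profile $V=p/(1+|x|^2)$, the quantities $I,J,G$ are Beta integrals, with values

$$I_1=p^p\pi^{d/2}\frac{\Gamma(p-d/2)}{\Gamma(p)},\qquad J_1=\Big(p-\frac d2\Big)I_1,\qquad G_1=\frac d2I_1.$$

With $\gamma=d/(2p-d)=G_1/J_1$, the inequality reads

$$\frac J{J_1}\le\Big(\frac G{G_1}\Big)^\gamma\Big[\Big(\frac I{I_1}\Big)^{1+\frac1{p-d}}\Big]^{1-\gamma}.$$

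Young's inequality gives $J\le G+(p-d)\,I\,(I/I_1)^{1/(p-d)}$. Combining this with (24),

$$-2E\le(p-d)\Big(\frac{\mathcal N(E)^p}{I_1}\Big)^{1/(p-d)}+c_{p,d}\,(1-E^2)\frac{\int\rho}{\int V\rho}.$$

Let $E\downarrow-1$ along the sequence in (23). We get

$$\mathcal N(-1+)^p\ge I_1\Big(\frac2{p-d}\Big)^{p-d}=\mathcal N_p^{\,p}.$$

With Step 1, this proves $\mathcal N(-1+)=\mathcal N_p$.

Finally, if $\|V\|_p<\mathcal N_p$, then $\|V\|_p\le\mathcal N(E)$ for some $E>-1$. Apply Lemma 1 to $\min\{V,j\}$ and let $j\to\infty$ in (1). This gives $\lambda_1(V)\ge E>-1$. ∎
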